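# An unconditional Steinberg–Lusztig theorem for generic direct summands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gruber proved a tensor product theorem for the generic direct summand of a tensor product of two simple modules. It requires a hypothesis on the restriction to the Frobenius kernel, which he verified in types $A_1$ and $A_2$. We remove this hypothesis in all types, for quantum groups and for algebraic groups in characteristic $p\ge 2h-3$. For quantum groups the factorization holds for every regular summand of a tensor product of any number of simple modules. For algebraic groups we also prove that generic summands are self-dual when $p>h$, and that they factor over all $p$-adic digits when $p\ge 2h-2$.

## 1. Introduction

### Setting

We follow [G1]. There are two cases.

* **Modular case.** $\mathbf G$ is a simply connected simple algebraic group over an algebraically closed field $k$ of characteristic $\ell=p$, and $\mathbf G_1$ is its first Frobenius kernel.
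* **Quantum case.** $k=\mathbb C$ and $\mathbf G=U_\zeta(\mathfrak g)$ is Lusztig's quantum group at a root of unity of odd order $\ell$, prime to $3$ in type $G_2$. Here $\mathbf G_1$ is the small quantum group, and $L_{\mathbb C}(\lambda)$ denotes a simple $\mathfrak g$-module.

Throughout, $\ell\ge h$, the Coxeter number. Modules are finite-dimensional, and of type 1 in the quantum case. We write $L,\Delta,\nabla,T$ for simple, Weyl, dual Weyl and indecomposable tilting modules, $V^{[1]}$ for the Frobenius twist, and $N^\tau$ for the character-preserving dual. The highest short root is $\alpha_0$, the fundamental alcove is $C_{\rm fund}$, and the principal block is $\operatorname{Rep}_0$.

Let $W_{\rm ext}=W_{\rm aff}\rtimes\Omega$ be the extended affine Weyl group, with length $|x|$, translations $t_\lambda$ and projection $x\mapsto\omega_x$ to $\Omega$. A superscript $+$ selects the elements with $x\cdot0$ dominant.

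A module is *singular* if all terms of its minimal tilting complex are negligible, and *regular* otherwise. The sum of the regular indecomposable summands of $N$ is $N_{\rm reg}$.

Let $\mathbf x=(x_1,\dots,x_n)\in (W_{\rm ext}^+)^n$, with $n\ge2$. Then $\bigotimes_jL(x_j\cdot0)$ has a unique regular indecomposable summand $G(\mathbf x)$ of good filtration dimension $\sum_j|x_j|$, its *generic direct summand* [G1, Theorem B and Remark 3.14]. Write
$$x_j=t_{\lambda_j}y_j,\qquad \lambda_j\text{ dominant},\quad y_j\cdot0\text{ restricted}.$$
In the modular case, $M(\lambda_1,\dots,\lambda_n)$ is the indecomposable summand of $\bigotimes_jL(\lambda_j)$ containing the weight $\sum_j\lambda_j$.

### Previously known results

The best previous results known to me are Gruber's, for $n=2$.

* In the modular case, $G(\mathbf x)$ is a summand of $G(\mathbf y)\otimes M(\lambda_1,\lambda_2)^{[1]}$. The two are isomorphic **if** $G(\mathbf y)$ is indecomposable over $\mathbf G_1$ [G1, Theorem C].
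* In the quantum case, $G(\mathbf x)$ is a summand of $G(\mathbf y)\otimes L_{\mathbb C}(\lambda_1+\lambda_2)^{[1]}$. The two are isomorphic **if** $G(\mathbf y)$ has simple $\mathbf G_1$-socle [G1, Theorem 4.7].
* The whole regular part, and the modules $M(\lambda_1,\lambda_2)$, factor under similar hypotheses [G1, Remarks 4.8 and 4.12, Corollary 4.13].

Gruber verifies these hypotheses in types $A_1$ and $A_2$, using the explicit decompositions in [DH] and [BDM]. Later, Baine, Fell, Romanov, Sherman and Williamson [BFRSW] constructed a tensor functor that detects regular modules for $p>h$. We use their functor below.

### New results

**Theorem 1 (quantum case).** *Let $n$ be arbitrary, let $\mu_1,\dots,\mu_n$ be restricted weights, and let $\lambda_1,\dots,\lambda_n$ be dominant weights.*

1. *Every regular indecomposable summand of $\bigotimes_jL(\mu_j)$ is indecomposable over $\mathbf G_1$.*
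2. *Write $\big(\bigotimes_jL(\mu_j)\big)_{\rm reg}=\bigoplus_iM_i$ with $M_i$ indecomposable, and $\bigotimes_jL_{\mathbb C}(\lambda_j)=\bigoplus_\nu L_{\mathbb C}(\nu)^{\oplus d_\nu}$. Then*
$$\Big(\bigotimes_jL(\mu_j+\ell\lambda_j)\Big)_{\rm reg}\cong\bigoplus_{i,\nu}\big(M_i\otimes L_{\mathbb C}(\nu)^{[1]}\big)^{\oplus d_\nu},$$
*and every $M_i\otimes L_{\mathbb C}(\nu)^{[1]}$ is indecomposable.*
3. *For every $\mathbf x$, with $x_j=t_{\lambda_j}y_j$ as above,*
$$G(\mathbf x)\cong G(\mathbf y)\otimes L_{\mathbb C}(\lambda_1+\dots+\lambda_n)^{[1]}.$$

**Theorem 2 (modular case).** *Let $p>h$.*

1. *$G(\mathbf x)^\tau\cong G(\mathbf x)$ for every $\mathbf x$.*
2. *Suppose that $p\ge n(h-1)-1$, or more generally that $\sum_{j\ge2}\langle y_j\cdot0,\alpha_0^\vee\rangle<p(p-h+1)$. Then $G(\mathbf y)$ is indecomposable over $\mathbf G_1$, and*
$$G(\mathbf x)\cong G(\mathbf y)\otimes M(\lambda_1,\dots,\lambda_n)^{[1]}.$$
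3. *Suppose that $p\ge2h-2$. Then $M(\lambda,\mu)$ is indecomposable over $\mathbf G_1$ for all restricted $\lambda,\mu$. If $\lambda_j=\sum_ip^i\lambda_{j,i}$ with all $\lambda_{j,i}$ restricted, then*
$$G(x_1,x_2)\cong G(y_1,y_2)\otimes\bigotimes_{i\ge0}M(\lambda_{1,i},\lambda_{2,i})^{[i+1]}.$$

Thus the isomorphism in Gruber's Theorem C holds in every type for $p\ge2h-3$. The cases with $p=h\ge 2h-3$ are of type $A_1$ or $A_2$ and are covered by [G1]. Theorem 2(1) strengthens Gruber's Theorem B: the summands of maximal good and of maximal Weyl filtration dimension, distinguished in [G1, Remark 3.9], coincide. We also prove the quantum analogue of Donkin's indecomposability criterion, which is left open in [G1, §4]; see Lemma 3.1(a).

Regularity is necessary in Theorem 1. For $\mathfrak{sl}_2$, the module $L(\ell-1)^{\otimes3}$ has the summand $T(3\ell-3)\cong T(2\ell-3)\otimes L_{\mathbb C}(1)^{[1]}$. The first assertion of Theorem 2(3) needs some bound on $p$, since $M(\rho,\rho)=T(2\rho)$ decomposes over $\mathbf G_1$ for $G_2$ and $p=2$ [BNPS]. I do not settle the modular range $h\le p<2h-3$ in general, nor the modular analogue of Theorem 1(1) for non-generic summands.

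### Method

Clifford theory writes the summand in question as $V^{[1]}\otimes M$, with $M$ indecomposable over $\mathbf G_1$. The task is to show that $V$ is trivial.

In the quantum case we use the Tannaka group of a semisimplification, in the spirit of [AK], [EO] and [HW].

In the modular case we attach to each simple module a function on the centralizer of a regular nilpotent element, and prove that these functions form a basis. The model is the Schubert basis of the homology of the affine Grassmannian and its factorization property (Ginzburg, Peterson, [Ma], [YZ]), although we use no geometry. An argument with exterior squares then turns a nontrivial $V$ into an impossible divisibility relation.

## 2. Recollections

Let $C_{\min}(N)$ be the minimal tilting complex of $N$. Its top degree is the good filtration dimension of $N$. Let $\mathrm{Ver}$ be the semisimple category of tilting modules modulo negligible ones. The composite
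$$Q:\operatorname{Rep}\mathbf G\to D^b(\operatorname{Rep}\mathbf G)\simeq K^b(\operatorname{Tilt}\mathbf G)\to K^b(\mathrm{Ver})$$
is additive and braided monoidal. We view $Q(N)$ as a graded object of $\mathrm{Ver}$. Then $Q^i(N)$ is the non-negligible part of $C_{\min}(N)_i$, and $N$ is singular exactly when $Q(N)=0$. A tensor product of nonzero objects of $\mathrm{Ver}$ is nonzero. So tensor products of regular modules are regular, and the top degrees of $Q$ add.

We use the following results of [G2], recalled in [G1, §2].

**(F1)** Let $x\in W_{\rm ext}^+$. Then $Q(\Delta(x\cdot0))$ is $T(\omega_x\cdot0)$ in degree $|x|$. Dually, $Q(\nabla(x\cdot0))$ is $T(\omega_x\cdot0)$ in degree $-|x|$. The complex $C_{\min}(L(x\cdot0))$ lies in degrees $[-|x|,|x|]$, and
$$Q^{\pm|x|}(L(x\cdot0))=T(\omega_x\cdot0),\qquad Q^{\pm(|x|-1)}(L(x\cdot0))=0.$$

**(F2)** Let $M,N\in\operatorname{Rep}_0$. Then $(M\otimes N)_{\rm reg}\in\operatorname{Rep}_0$. For weights $\lambda,\mu\in C_{\rm fund}$, the translation functors satisfy
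$$(T_0^\lambda M\otimes T_0^\mu N)_{\rm reg}\cong\bigoplus_{\nu\in C_{\rm fund}}T_0^\nu(M\otimes N)_{\rm reg}^{\oplus c_{\lambda\mu}^\nu},$$
where the $c_{\lambda\mu}^\nu$ are the structure constants of $\mathrm{Ver}$. In $\mathrm{Ver}$ we have $T(\omega\cdot0)\otimes T(\omega'\cdot0)\cong T(\omega\omega'\cdot0)$ for $\omega,\omega'\in\Omega$.

Put $d=\sum_j|x_j|$. It follows that $G(\mathbf x)$ is the unique indecomposable summand of $\bigotimes_jL(x_j\cdot0)$ with $Q^d\ne0$.

Let $V$ be $M(\lambda_1,\dots,\lambda_n)$ in the modular case and $L_{\mathbb C}(\sum_j\lambda_j)$ in the quantum case. Gruber's argument gives, for any $n$,
$$G(\mathbf x)\text{ is a direct summand of }G(\mathbf y)\otimes V^{[1]}.\tag{2.1}$$
Indeed, the right side is a summand of $\bigotimes_jL(x_j\cdot0)$ by the Steinberg–Lusztig theorem. The top degree of $Q(V^{[1]})$ is $\sum_j\langle\lambda_j,2\rho^\vee\rangle$, by (F1) or [G1, Proposition 4.9]. Finally $|x_j|=|y_j|+\langle\lambda_j,2\rho^\vee\rangle$ by [G1, Lemma 4.6].

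## 3. Restriction to $\mathbf G_1$

Let $\bar G$ be $\mathbf G$ in the modular case, and the simply connected complex group with Lie algebra $\mathfrak g$ in the quantum case. For a $\mathbf G$-module $N$, the algebra $\operatorname{End}_{\mathbf G_1}(N)=(N\otimes N^*)^{\mathbf G_1}$ is the Frobenius twist of a rational $\bar G$-algebra $A(N)$. We have $A(N)^{\bar G}=\operatorname{End}_{\mathbf G}(N)$. The radical of $A(N)$ is $\bar G$-stable, because $\bar G$ is reduced.

**Lemma 3.1.**

(a) *If the $\mathbf G$-module $M$ is indecomposable over $\mathbf G_1$ and $V$ is an indecomposable $\bar G$-module, then $V^{[1]}\otimes M$ is indecomposable.*

(b) *Let $N$ be an indecomposable $\mathbf G$-module. Suppose $H^1(\bar G,L)=0$ for every composition factor $L$ of $A(N)$. Then $N\cong V^{[1]}\otimes M$ with $V$ and $M$ as in* (a), *and $\operatorname{End}_k(V)$ is a quotient of $A(N)$.*

In the modular case, (a) is due to Donkin [Do].

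*Proof.* (a) Taking $\mathbf G_1$-invariants in $V^{[1]}\otimes M\otimes M^*\otimes (V^{[1]})^*$ gives
$$A(V^{[1]}\otimes M)\cong\operatorname{End}_k(V)\otimes A(M)\tag{3.1}$$
as $\bar G$-algebras. Since $A(M)$ is local, this algebra maps equivariantly onto $\operatorname{End}_k(V)$ with nilpotent kernel. So its invariants map to the local algebra $\operatorname{End}_{\bar G}(V)$ with nilpotent kernel. They therefore contain no nontrivial idempotent.

(b) Put $A=A(N)$, $J=\operatorname{rad}A$ and $B=A/J$. Every subquotient of $A$ has vanishing $H^1$. Hence $A^{\bar G}\to B^{\bar G}$ is onto, and $B^{\bar G}$ is local.

The connected group $\bar G$ fixes the central idempotents of $B$. Thus $B=\operatorname{End}_k(V)$ for a vector space $V$. As $\bar G$ is simply connected, the map $\bar G\to PGL(V)$ lifts to $SL(V)$. The resulting module $V$ is indecomposable because $B^{\bar G}$ is local.

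We construct an equivariant algebra section $B\to A$ by induction. Suppose an equivariant section $B\to A/J^i$ is given. Since $B$ is separable, its lifts to algebra maps $B\to A/J^{i+1}$ form a nonempty affine subspace of $\operatorname{Hom}_k(B,A/J^{i+1})$. This subspace is $\bar G$-stable, and its direction is $\operatorname{Der}(B,J^i/J^{i+1})$. All these derivations are inner, so the direction is a quotient of $J^i/J^{i+1}$ and has vanishing $H^1$. Hence some lift is equivariant.

Now $N$ is a left module over the algebra $B^{[1]}=V^{[1]}\otimes(V^{[1]})^*$ in $\operatorname{Rep}\mathbf G$. Put $M=(V^{[1]})^*\otimes_{B^{[1]}}N$. The natural map $V^{[1]}\otimes M\to N$ is $\mathbf G$-linear, and it is bijective because $B$ is a matrix algebra. Comparing (3.1) with $A/J=\operatorname{End}_k(V)$ shows that $A(M)$ is local. ∎

**Corollary 3.2.** *In the quantum case, an indecomposable module $N$ is indecomposable over $\mathbf G_1$ if and only if it is not a summand of $N\otimes\mathfrak g^{[1]}$.*

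*Proof.* If $N$ is indecomposable over $\mathbf G_1$, then $N\otimes\mathfrak g^{[1]}$ is indecomposable by Lemma 3.1(a), and it has larger dimension than $N$. Otherwise Lemma 3.1(b), whose hypothesis is automatic over $\mathbb C$, gives $N\cong V^{[1]}\otimes M$ with $V$ simple and nontrivial. The action map $\mathfrak g\otimes V\to V$ is then a split surjection. ∎

**Corollary 3.3.** *In the modular case, let $\mu_1,\dots,\mu_n$ be restricted weights with*
$$\sum_{j\ge2}\langle\mu_j,\alpha_0^\vee\rangle<p(p-h+1).$$
*Then every indecomposable summand $N$ of $\bigotimes_jL(\mu_j)$ has the form $L(\nu)^{[1]}\otimes M$, with $\nu\in C_{\rm fund}$ and $M$ indecomposable over $\mathbf G_1$.*

*Proof.* Put $R=\bigotimes_{j\ge2}L(\mu_j)$. The module $A(N)^{[1]}$ is a summand of $\operatorname{Hom}_{\mathbf G_1}(L(\mu_1),L(\mu_1)\otimes R\otimes R^*)$. Since $L(\mu_1)$ is simple over $\mathbf G_1$, evaluation embeds $L(\mu_1)\otimes A(N)^{[1]}$ in $L(\mu_1)\otimes R\otimes R^*$. So every weight $\gamma$ of $A(N)$ satisfies $p\langle\gamma,\alpha_0^\vee\rangle\le2\sum_{j\ge2}\langle\mu_j,\alpha_0^\vee\rangle$, and hence
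$$\langle\gamma,\alpha_0^\vee\rangle<2(p-h+1).\tag{3.2}$$

If $H^1(\mathbf G,L(\gamma))\ne0$, then $\gamma$ is a nonzero dominant weight in $W_{\rm aff}\cdot0$. Every such weight is $\ge(p-h+1)\alpha_0$, the reflection of $0$ in the upper wall of $C_{\rm fund}$. This contradicts (3.2). So Lemma 3.1(b) applies and gives $N\cong V^{[1]}\otimes M$.

Let $\nu$ be a dominant weight of $V$. Applying (3.2) to the weight $\nu-s_{\alpha_0}\nu$ of $\operatorname{End}_k(V)$ gives $\langle\nu+\rho,\alpha_0^\vee\rangle<p$. Thus all dominant weights of $V$ lie in $C_{\rm fund}$. By the linkage principle $V$ is semisimple, hence simple. ∎

## 4. Proof of Theorem 1

In this section we are in the quantum case.

### Parity

Lusztig's character formula holds for all $\ell$ under consideration. See [ABG, §1.2] and [Ta, §7]; the case $\ell=h$ occurs only in type $A$. We use its equivalent homological form: for $x,z\in W_{\rm aff}^+$,
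$$\operatorname{Ext}^j(L(x\cdot0),\nabla(z\cdot0))=0\quad\text{unless } j\equiv|x|-|z|\pmod2.$$

By [G3, §3], the multiplicity of $T(0)$ in $C_{\min}(L(x\cdot0))_i$ is at most
$$\sum_z\sum_j\dim\operatorname{Ext}^j(L(x\cdot0),\nabla(z\cdot0))\cdot[C_{\min}(\Delta(z\cdot0))_{i+j}:T(0)].$$
By (F1), only the terms with $i+j=|z|$ contribute. Therefore
$$Q^i(L(x\cdot0))=0\quad\text{unless }i\equiv|x|\pmod 2.\tag{4.1}$$

### A Tannaka group

Take as generators the restricted simple modules in $\operatorname{Rep}_0$, together with the simple module $\mathfrak g^{[1]}\in\operatorname{Rep}_0$. This finite set is closed under duals. Let $\mathcal T$ be the full subcategory generated by it under tensor products, direct sums and summands.

The functor $Q$ sends $\mathcal T$ to graded multiples of the unit object, that is, to graded vector spaces with the Koszul symmetry. Let $N\in\mathcal T$ be indecomposable. It is a summand of a tensor product of generators, so by (4.1) all degrees of $Q(N)$ have the same parity. Negligible tilting modules have quantum dimension zero, so
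$$\dim_qN=\sum_i(-1)^i\dim Q^i(N)=\pm\dim Q(N).$$
Thus $N$ is regular exactly when $\dim_qN\ne0$.

Let $\overline{\mathcal T}$ be the quotient of $\mathcal T$ by the negligible morphisms, namely those $f$ with $\operatorname{tr}_q(gf)=0$ for all $g$. It is a semisimple tensor category. Its simple objects $\overline N$ correspond bijectively to the indecomposables $N$ of nonzero quantum dimension [EO, §2].

If $Q(f)=0$, then $Q$ kills every scalar $\operatorname{tr}_q(gf)$, so $f$ is negligible. Hence $\overline{\mathcal T}$ is a quotient of the symmetric category $\mathcal T/\ker Q$. It is therefore symmetric, and the dimension of $\overline N$ computed from this symmetry is $\sum_i(-1)^i\dim Q^i(N)$.

Parity defines a $\mathbb Z/2$-grading of $\overline{\mathcal T}$. Change the symmetry by a sign on pairs of odd objects. All dimensions are then nonnegative integers. By Deligne's theorem [De, Théorème 7.1 and Corollaire 6.20], a finitely generated symmetric tensor category over $\mathbb C$ with this property is the representation category of an affine algebraic group. Thus
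$$\overline{\mathcal T}\simeq\operatorname{Rep}(\mathcal R).$$
The identity component $\mathcal R^\circ$ is reductive, since $\overline{\mathcal T}$ is semisimple.

Let $G_{\rm ad}$ be the adjoint group of $\mathfrak g$. Its representations are generated by $\mathfrak g$, so their twists lie in $\mathcal T$. These twists are even, because $|t_\gamma|=2\langle\gamma,\rho^\vee\rangle$ is even for dominant $\gamma$ in the root lattice. The $R$-matrix acts trivially on a tensor product of two of them.

So $V\mapsto\overline{V^{[1]}}$ is a symmetric tensor functor $\operatorname{Rep}(G_{\rm ad})\to\operatorname{Rep}(\mathcal R)$. It sends distinct simple objects to distinct simple objects. It is therefore pullback along a surjection
$$\pi:\mathcal R\to G_{\rm ad}.$$

Exactly one simple factor $S$ of $\mathcal R^\circ$ maps onto $G_{\rm ad}$, and $S$ is normal in $\mathcal R$. Put $K=\ker\pi$. Then $\mathcal R=KS$ and $K\cap S$ is finite. Since $S$ is connected and $[K,S]\subseteq K\cap S$, the groups $K$ and $S$ commute.

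An irreducible $\mathcal R$-module is therefore an external product $E\boxtimes V$ of irreducible modules for $K$ and $S$. Its tensor product with $\pi^*\mathfrak g$ is $E\boxtimes(V\otimes\operatorname{Lie}S)$. Now $V$ occurs in $V\otimes\operatorname{Lie}S$ exactly when $V$ is nontrivial. By Corollary 3.2, every regular indecomposable $N\in\mathcal T$ satisfies
$$N\text{ is indecomposable over }\mathbf G_1\iff S\text{ acts trivially on }\overline N.\tag{4.2}$$

### Conclusion

Restricted simple modules are simple over $\mathbf G_1$. By (4.2), $S$ acts trivially on the images of the restricted generators. It therefore acts trivially on all their tensor products and on all summands of these. Applying (4.2) again proves part (1) when all $L(\mu_j)$ lie in $\operatorname{Rep}_0$.

In general, if some $\mu_j$ is $\ell$-singular, then $L(\mu_j)$ is singular and there are no regular summands. Otherwise (F2) shows that each regular indecomposable summand is $N=T_0^\nu M$, where $M$ is one of the summands already treated. Again by (F2),
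$$(N\otimes\mathfrak g^{[1]})_{\rm reg}\cong T_0^\nu(M\otimes\mathfrak g^{[1]})_{\rm reg}.$$
The functor $T_0^\nu$ is an equivalence, and $M$ is not a summand of $M\otimes\mathfrak g^{[1]}$. So $N$ is not a summand of $N\otimes\mathfrak g^{[1]}$, and Corollary 3.2 proves (1).

For (2), apply Lusztig's tensor product theorem. Singular summands stay singular after tensoring. Each $M_i\otimes L_{\mathbb C}(\nu)^{[1]}$ is regular by §2, and it is indecomposable by (1) and Lemma 3.1(a). Part (3) now follows from (2.1). ∎

## 5. Functions on the regular centralizer

From now on we are in the modular case with $p>h$. In particular $p$ is odd.

Let $e$ be the sum of the Chevalley generators for the simple roots. Grade every $\mathbf G$-module by the cocharacter $2\rho^\vee$. Then $e$ acts with degree $2$, and $e^p=0$.

Let $C$ be the centralizer of $e$ in the positive maximal unipotent subgroup. Put $\Gamma=\mathbb G_m\ltimes C$, where $\mathbb G_m$ acts through $2\rho^\vee$. The group $C$ is smooth and connected. Its Lie algebra has degrees $2m_1,\dots,2m_r$, where $1\le m_i<h$ are the exponents [Sp]. Hence $k[C]$ is a polynomial ring on generators of degrees $2m_i$. Here a matrix coefficient from degree $a$ to degree $b$ is given degree $b-a$.

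Bott's formula [Bo] states that $\sum_{x\in W_{\rm aff}^+}t^{|x|}=\prod_i(1-t^{m_i})^{-1}$. Thus
$$\dim k[C]_{2m}=\#\{x\in W_{\rm aff}^+:|x|=m\}.\tag{5.1}$$

### 5.1. The functor of [BFRSW]

This subsection recalls the construction of [BFRSW] in the form we need. We quote two results from that paper.

* Singular modules are free over $k[e]/(e^p)$.
* A Weyl module in the extended principal block has exactly one non-free Jordan block for $e$, of size $1$ or $p-1$.

Call the mean of the degrees of a graded Jordan block its *centre*. Let $\mathcal M$ be the category of $\mathbf G$-modules whose non-free blocks have size $1$ or $p-1$ and centre in $p\mathbb Z$. The tensor product of two blocks of size $p-1$ is a block of size $1$ plus a free module, and centres add. So $\mathcal M$ is closed under tensor products, as well as under sums and summands.

For $N\in\mathcal M$ put $\Phi(N)=\Phi_+(N)\oplus\Phi_-(N)$, where
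$$\Phi_+(N)=\frac{\ker e}{\ker e\cap eN},\qquad\Phi_-(N)=\frac{\ker e^{p-1}}{\ker e^{p-2}+eN}.$$
Each non-free block contributes one dimension, which we place in the degree given by its centre. This makes $\Phi(N)$ a $\Gamma$-module.

There is an isomorphism $\Phi(N)\otimes\Phi(N')\cong\Phi(N\otimes N')$. It is given by
$$v\otimes v'\mapsto\sum_{a=0}^{p-2}(-1)^ae^av\otimes e^{p-2-a}v'$$
on $\Phi_-\otimes\Phi_-$, and by $v\otimes v'\mapsto v\otimes v'$ on the other three summands. This is the monoidal structure of the semisimplification functor, and it can be checked on Jordan blocks. It preserves degrees and is natural for $k[e]$-linear maps, so it is $\Gamma$-equivariant.

All degrees of $\Phi(N)$ are divisible by $p$, and no $2m_i$ is. Hence $\operatorname{Lie}\Gamma$ acts trivially, and $\Phi(N)$ is the Frobenius twist of a $\Gamma$-module $\Psi(N)$. We obtain an additive functor $\Psi:\mathcal M\to\operatorname{Rep}\Gamma$ with
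$$\Psi(N\otimes N')\cong\Psi(N)\otimes\Psi(N'),\qquad\Psi(V^{[1]})\cong V|_\Gamma.\tag{5.2}$$

For any $\mathbf G$-module $N$ consider the complex
$$\cdots\to N_{2pm}\xrightarrow{\,e\,}N_{2pm+2}\xrightarrow{e^{p-1}}N_{2p(m+1)}\to\cdots,$$
with $N_{2pm}$ in cohomological degree $2m$. This complex is an exact functor of $N$. Taking total complexes, its cohomology gives a cohomological functor $H^*$ on $D^b(\operatorname{Rep}\mathbf G)$.

**Lemma 5.1.** *Let $N\in\operatorname{Rep}_0$. Then $N\in\mathcal M$, there is a natural identification $H^i(N)=\Psi(N)_i$, and $\dim H^i(N)=\dim Q^i(N)$. For $\omega\in\Omega$, we have $T_0^{\omega\cdot0}N\in\mathcal M$ and $\Psi(T_0^{\omega\cdot0}N)\cong\Psi(N)$.*

*Proof.* Let $I_i$ be the block with centre $pi$, of size $1$ for even $i$ and size $p-1$ for odd $i$. In the stable category of graded $k[e]/(e^p)$-modules we have $I_i\cong I_0[-i]$. Moreover $\operatorname{Hom}(I_0,I_i)$ is $k$ for $i=0$ and zero otherwise. So the direct sums of the $I_i$ form a triangulated subcategory.

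The terms of $C_{\min}(N)$ are sums of trivial modules and negligible tilting modules, so they lie in this subcategory. Hence so does $N$. This proves $N\in\mathcal M$. Evaluating on the blocks $I_i$ shows that the identity of $N$ induces $H^i(N)=\Psi(N)_i$.

For a tilting module $T\in\operatorname{Rep}_0$, the space $H^*(T)$ lies in degree zero and is the multiplicity space of $T(0)$. The differentials of $C_{\min}(N)$ induce zero on these spaces, by minimality. This gives the dimension formula.

Finally, $E=T(\omega\cdot0)=\Delta(\omega\cdot0)$ has a single non-free block. By (F2), $E^{\otimes|\Omega|}$ is the sum of $k$ and a singular module, so that block has centre $0$. Hence $\Psi(E)$ is trivial. The last assertion follows from $(T_0^{\omega\cdot0}N)_{\rm reg}\cong(N\otimes E)_{\rm reg}$. ∎

In particular, every summand $N$ of $\bigotimes_jL(x_j\cdot0)$ lies in $\mathcal M$, and
$$\Psi(N)_i\neq0\iff Q^i(N)\ne0.\tag{5.3}$$

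### 5.2. A basis of $k[C]$

Let $Y$ be a $\Gamma$-module whose top and bottom graded pieces are one-dimensional. Write $\xi_Y\in k[C]$ for the matrix coefficient from the bottom piece to the top piece. It is defined up to a nonzero scalar, and we write $\doteq$ for equality up to such a scalar. Clearly $\xi_{Y\otimes Y'}\doteq\xi_Y\xi_{Y'}$.

Call $Y$ *taut* if $\xi_Y\ne0$. Since $k[C]$ is a domain, tensor products of taut modules are taut. We will use the following observation repeatedly.

> In any direct sum decomposition of a taut module, the top and bottom pieces lie in the same summand. That summand is taut and has the same $\xi$.

For $x\in W_{\rm ext}^+$, (F1) and Lemma 5.1 allow us to define
$$\xi_x=\xi_{\Psi(L(x\cdot0))}\in k[C]_{2|x|}.$$
We have $\xi_{x\omega}\doteq\xi_x$ for $\omega\in\Omega$.

**Proposition 5.2.** *The $\xi_x$ with $x\in W_{\rm aff}^+$ form a basis of $k[C]$.*

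*Proof.* Let $u$ be a linear form on $k[C]_{2m}$ that kills every $\xi_x$ with $|x|=m$. By (5.1), it suffices to prove $u=0$.

Let $F$ be the Frobenius endomorphism. Choose a linear form $\tilde u$ on $k[C]_{2pm}$ with $\tilde u(f\circ F)=u(f)$, and extend both forms by zero to the other degrees. Through the coaction of $k[C]$, the form $\tilde u$ acts naturally on all $\mathbf G$-modules. It has degree $2pm$ and commutes with $e$. It thus induces a natural transformation $u:H^*\to H^{*+2m}$ on the derived category, compatible with shifts. For a module $N\in\operatorname{Rep}_0$, this is the action of $u$ on $\Psi(N)$.

*Claim: $u$ acts as zero on $H^*(N)$ for every $N\in D^b(\operatorname{Rep}_0)$.*

Enumerate $W_{\rm aff}^+=\{z_1,z_2,\dots\}$ by nondecreasing length. Let $D_j$ be the triangulated subcategory generated by the $L(z_i\cdot0)$ with $i\le j$, and put $D_0=0$. Assume the claim for $D_{j-1}$.

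Put $z=z_j$, and let $\Delta\xrightarrow{q}L\xrightarrow{\iota}\nabla$ be the canonical maps for the weight $z\cdot0$. By strong linkage, the composition factors of $\ker q$ and $\operatorname{coker}\iota$ are indexed by elements of length less than $|z|$. So (F1) and Lemma 5.1 give isomorphisms
$$H^*(\Delta)\xrightarrow{\ \sim\ }H^{|z|}(L),\qquad H^{-|z|}(L)\xrightarrow{\ \sim\ }H^*(\nabla).\tag{5.4}$$

We use the standard recollement for a highest weight category. For $N\in D_j$, let $W_N=\operatorname{Hom}^\bullet(\Delta,N)$, a graded vector space. We have $W_\Delta=W_L=W_\nabla=k$. The evaluation map $a_N:\Delta\otimes W_N\to N$ has cone in $D_{j-1}$. There is also a map $b_N:N\to\nabla\otimes W_N$ inducing an isomorphism on $\operatorname{Hom}^\bullet(\Delta,-)$.

By induction $u$ vanishes on the cone of $a_N$, so
$$uH^*(N)\subseteq a_N\big(H^*(\Delta\otimes W_N)\big).\tag{5.5}$$
For $N=L$ this shows that $uH^{-|z|}(L)\subseteq H^{|z|}(L)$. This map is zero for degree reasons if $m\ne|z|$. If $m=|z|$, it is zero because $u(\xi_z)=0$. Hence
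$$uH^{-|z|}(L)=0.\tag{5.6}$$

Now let $N\in D_j$ and $v\in H^*(N)$. By (5.4) there is $v'\in H^{-|z|}(L)\otimes W_N$ with $\iota(v')=b_N(v)$. Form a distinguished triangle
$$N'\to N\oplus(L\otimes W_N)\xrightarrow{(b_N,\,-\iota)}\nabla\otimes W_N\to N'[1].$$
Then $N'\in D_j$, and $(v,v')$ lifts to some $\tilde v\in H^*(N')$.

The projection $N'\to L\otimes W_N$ induces an isomorphism $\phi:W_{N'}\to W_N$, since $b_N$ induces an isomorphism on $\operatorname{Hom}^\bullet(\Delta,-)$. Therefore the composite
$$\Delta\otimes W_{N'}\xrightarrow{a_{N'}}N'\to L\otimes W_N$$
is $q\otimes\phi$. By (5.4) it is injective on $H^*$.

By (5.5), we can write $u\tilde v=a_{N'}(w)$. The image of $w$ under the composite is $uv'$, which is zero by (5.6). Hence $w=0$, so $u\tilde v=0$ and $uv=0$. This proves the claim.

Apply the claim to $V^{[1]}\in\operatorname{Rep}_0$, where $V$ is any module for the adjoint group. By (5.2), $u$ kills all matrix coefficients of $V|_C$. As $V$ varies these span $k[C]$, because $C$ embeds in the adjoint group. So $u=0$. ∎

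For dominant $\lambda$ put $\theta_\lambda=\xi_{t_\lambda}$. By (5.2), $\theta_\lambda\doteq\xi_{L(\lambda)|_\Gamma}$. More generally,
$$\xi_{V|_\Gamma}\doteq\theta_\lambda\tag{5.7}$$
for every $\mathbf G$-module $V$ with all weights $\le\lambda$ and $\dim V_\lambda=1$.

To see this, consider the matrix coefficient on $\mathbf G$ from the lowest to the highest weight space of $V$. It is invariant on both sides under the negative maximal unipotent subgroup. Its value at $t\dot w_0$, for $t$ in the maximal torus, is a fixed nonzero multiple of $\lambda(t)$. These properties determine it on the open Bruhat cell, which proves (5.7).

In particular $\theta_\lambda\theta_\mu\doteq\theta_{\lambda+\mu}$. Write $\theta_i=\theta_{\varpi_i}$ for the fundamental weights $\varpi_i$.

**Corollary 5.3.** *The polynomials $\theta_1,\dots,\theta_r$ are pairwise coprime. If $y\in W_{\rm ext}^+$ and $y\cdot0$ is restricted, then no $\theta_i$ divides $\xi_y$.*

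*Proof.* Steinberg's theorem and (5.2) give $\xi_{t_\lambda y}\doteq\theta_\lambda\xi_y$. Every dominant alcove is uniquely the translate of a restricted alcove by $p\lambda$ with $\lambda$ dominant. So Proposition 5.2 says that $k[C]$ is a free module over the polynomial ring $k[\theta_1,\dots,\theta_r]$, with a basis consisting of one $\xi_y$ for each restricted alcove. Thus $\theta_j$ is a non-zero-divisor modulo $\theta_i$ for $j\ne i$, and no basis element lies in $\theta_ik[C]$. ∎

## 6. Proof of Theorem 2

### Part (1)

Put $d=\sum_j|x_j|$. By Proposition 5.2, $\Psi(\bigotimes_jL(x_j\cdot0))$ is taut, with extreme degrees $\pm d$. Its summand $\Psi(G(\mathbf x))$ contains degree $d$, and hence also degree $-d$. By (5.3), $Q^{-d}(G(\mathbf x))\ne0$.

The duality $\tau$ reverses minimal tilting complexes and fixes $\bigotimes_jL(x_j\cdot0)$. So $G(\mathbf x)^\tau$ is an indecomposable summand with $Q^d\ne0$. It is therefore isomorphic to $G(\mathbf x)$. ∎

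### Part (2)

The next lemma is the main step. A factor $L(\nu)^{[1]}$ of $G(\mathbf y)$ immediately makes $\theta_\nu$ divide $\prod_j\xi_{y_j}$. That alone is no contradiction, because the $\theta_i$ need not be irreducible. Exterior squares allow us to isolate a single factor of the product.

**Lemma 6.1.** *Let $y_1\cdot0,\dots,y_n\cdot0$ be restricted. Put $Z_j=\Psi(L(y_j\cdot0))$, $Z=\bigotimes_jZ_j$ and $d=\sum_j|y_j|$. Suppose that $Y\otimes L(\nu)|_\Gamma$ is a summand of $Z$ containing degree $d$, where $Y$ is a $\Gamma$-module and $\nu\in C_{\rm fund}$. Then $\nu=0$.*

*Proof.* Write $V=L(\nu)=T(\nu)$. Since $Z$ is taut, so is its summand $Y\otimes V$. Hence $Y$ is taut, with extreme degrees $\pm(d-\langle\nu,2\rho^\vee\rangle)$, and
$$\xi_Y\,\theta_\nu\doteq\prod_j\xi_{y_j}.\tag{6.1}$$

Suppose that $\langle\nu,\alpha_i^\vee\rangle>0$ for a simple root $\alpha_i$. As $p$ is odd, $\Lambda^2V$ is a summand of $V\otimes V$, so it is tilting. It has $2\nu-\alpha_i$ as a maximal weight. Hence $T(2\nu-\alpha_i)$ is a summand of $\Lambda^2V$.

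The module $S^2Y\otimes\Lambda^2V$ is a summand of $\Lambda^2(Y\otimes V)$. Therefore
$$P=S^2Y\otimes T(2\nu-\alpha_i)|_\Gamma$$
is a summand of $\Lambda^2Z$. By (5.7), $P$ is taut, with extreme degrees $\pm(2d-2)$ and
$$\xi_P\doteq\xi_Y^2\,\theta_{2\nu-\alpha_i}.$$
Let $P_0$ be an indecomposable summand of $P$ containing both extreme degrees.

On the other hand,
$$\Lambda^2Z\cong\bigoplus_{\substack{I\subseteq\{1,\dots,n\}\\ |I|\text{ odd}}}Z_I,\qquad Z_I=\bigotimes_{j\in I}\Lambda^2Z_j\otimes\bigotimes_{j\notin I}S^2Z_j.$$
By the Krull–Schmidt theorem, $P_0$ is isomorphic to a summand of a single $Z_I$.

By (F1), $Z_j$ is one-dimensional in degrees $\pm|y_j|$ and zero in degrees $\pm(|y_j|-1)$. So the degrees of $\Lambda^2Z_j$ have absolute value at most $2|y_j|-2$, and those of $Z_I$ have absolute value at most $2d-2|I|$. This forces $I=\{s\}$ for some $s$.

In degrees $\pm(2d-2)$ of $Z_{\{s\}}$, each factor $S^2Z_j$ contributes only its top or bottom line. Every matrix coefficient between these two degrees is therefore divisible by $\prod_{j\ne s}\xi_{y_j}^2$. In particular, for some $f\in k[C]$,
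$$\xi_Y^2\,\theta_{2\nu-\alpha_i}=f\prod_{j\ne s}\xi_{y_j}^2.$$
Multiply by $\theta_{2\nu}$, use (6.1), and cancel in the domain $k[C]$. This gives
$$\xi_{y_s}^2\,\theta_{2\nu-\alpha_i}\doteq f\,\theta_{2\nu}.$$

Both $\theta_{2\nu}$ and $\theta_{2\nu-\alpha_i}$ are monomials in the pairwise coprime $\theta_1,\dots,\theta_r$. The exponent of $\theta_i$ in the first exceeds its exponent in the second by $2$. Hence $\theta_i^2$ divides $\xi_{y_s}^2$. By unique factorization, $\theta_i$ divides $\xi_{y_s}$. This contradicts Corollary 5.3. ∎

We first check that $p\ge n(h-1)-1$ implies the more general hypothesis of part (2). Put $c=(n-1)(h-1)$. A regular restricted weight has all its coordinates at most $p-2$, so
$$\sum_{j\ge2}\langle y_j\cdot0,\alpha_0^\vee\rangle\le c(p-2).$$
If $p-h+1\ge c$, this is less than $p(p-h+1)$. Otherwise $p-h+1=c-1$. Then $p=c+h-2<2c$, and so $c(p-2)<p(c-1)$, as required.

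Corollary 3.3 now gives $G(\mathbf y)\cong L(\nu)^{[1]}\otimes M$, with $\nu\in C_{\rm fund}$ and $M$ indecomposable over $\mathbf G_1$. As a graded $k[e]$-module, $G(\mathbf y)$ is a sum of copies of $M$ shifted by multiples of $p$. So $M\in\mathcal M$.

By (5.2) and (5.3), $\Psi(M)\otimes L(\nu)|_\Gamma$ is a summand of $Z$ containing its top degree. Lemma 6.1 gives $\nu=0$. Thus $G(\mathbf y)\cong M$ is indecomposable over $\mathbf G_1$. The factorization of $G(\mathbf x)$ follows from Lemma 3.1(a) and (2.1). ∎

### Part (3)

Let $\lambda,\mu$ be restricted. Since $p\ge2h-2$,
$$\langle\mu,\alpha_0^\vee\rangle\le(p-1)(h-1)<p(p-h+1).$$
Corollary 3.3 gives $M(\lambda,\mu)\cong L(\nu)^{[1]}\otimes M$, with $M$ indecomposable over $\mathbf G_1$. The weight $\lambda+\mu-p\nu$ occurs in $M$, and all weights of $M$ are $\le\lambda+\mu-p\nu$.

Suppose that $m=\langle\nu,\alpha^\vee\rangle>0$ for a simple root $\alpha$. For a module $N$ with greatest weight $\eta$, put $N'=\bigoplus_{i\ge0}N_{\eta-i\alpha}$. This is a module for the $SL_2$ attached to $\alpha$. The construction commutes with tensor products, and it takes simple modules to simple modules [J, II.2.11].

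Therefore $L(m)^{[1]}\otimes M'$ is a nonzero summand of the $SL_2$-module $L(a)\otimes L(b)$, where $a=\langle\lambda,\alpha^\vee\rangle$ and $b=\langle\mu,\alpha^\vee\rangle$ are less than $p$. Over the Frobenius kernel of $SL_2$, this summand is a direct sum of at least two copies of $M'$.

However, $L(a)\otimes L(b)$ is a multiplicity-free sum of tilting modules $T(t)$ with $t\le2p-2$ [DH, Lemma 1.3]. Over the Frobenius kernel, $T(t)$ is simple for $t\le p-1$, and is the projective cover of $L(2p-2-t)$ for $t\ge p-1$. These restrictions are indecomposable and pairwise non-isomorphic. This contradicts the Krull–Schmidt theorem.

Hence $\nu=0$, and $M(\lambda,\mu)$ is indecomposable over $\mathbf G_1$.

Repeated use of Lemma 3.1(a) now shows that $\bigotimes_iM(\lambda_{1,i},\lambda_{2,i})^{[i]}$ is indecomposable. It is a summand of $L(\lambda_1)\otimes L(\lambda_2)$ containing the weight $\lambda_1+\lambda_2$, so it is $M(\lambda_1,\lambda_2)$. Combining this with part (2) completes the proof. ∎
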